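\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HH}{\mathcal{H}}

\title{Closed chains in strong Heegaard diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greene and Levine asked whether every strong L-space is the branched double cover of an alternating link. We prove that the answer is yes for strong Heegaard diagrams of any genus in which all but one $\alpha$-curve and one $\beta$-curve form a closed chain. We also show that a strong, 1-extendible diagram with connected planar intersection graph and an odd number of intersection points contains an antiwave. We do not answer the question in general.
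\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer complex of a diagram for a rational homology sphere $Y$ has at least $|H_1(Y;\Z)|$ generators. Following Levine and Lewallen \cite{LL}, a diagram attaining this bound is called \emph{strong}, and $Y$ is then called a \emph{strong L-space}. Greene showed in \cite{Greene} that the branched double cover $\Sigma(L)$ of a non-split alternating link $L\subset S^3$ is a strong L-space. In \cite[Question 1.2]{GL}, Greene and Levine asked whether these are the only examples. An affirmative answer would characterize this class of 3-manifolds without reference to a link or an involution.

Greene and Levine gave an affirmative answer when $|H_1(Y;\Z)|\leq 8$ and when the diagram has genus two \cite[Theorems 1.5 and 1.6]{GL}; see also the work of Usui \cite{Usui}. They also observed that the intersection graph of a strong diagram is governed by the theory of Pfaffian bipartite graphs. The building blocks in that theory are the \emph{braces}, in which any two disjoint edges extend to a perfect matching. One of the basic infinite families of braces consists of the \emph{biwheels} \cite{McCuaig}. A biwheel is a cycle of even length at least six together with two hubs, joined to alternate vertices of the cycle. The smallest one is the cube.

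In this paper we answer the question for diagrams of this shape. The cycle is required to have no multiple edges. The two hub curves may meet it any number of times and in any order.

\subsection{Organization and Results}
Section 2 contains background and conventions. In Section 3 we identify certain Seifert fibered spaces $M(r_1,r_2)$ over $\RP^2$ with branched double covers of alternating links. In Section 4 we prove the main theorem.

\begin{definition}
Let $m\geq 2$. Attaching curves $\alpha_1,\beta_1,\dots,\alpha_m,\beta_m$ form a \emph{closed chain} if any two that are consecutive in this cyclic order meet exactly once, and all other pairs among them are disjoint.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\HH$ be a strong Heegaard diagram of genus $m+1$ for $Y$, with curves $\alpha_0,\dots,\alpha_m$ and $\beta_0,\dots,\beta_m$. If the curves other than $\alpha_0$ and $\beta_0$ form a closed chain, then $Y$ is the branched double cover of a non-split alternating link.

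If moreover every curve of the chain meets $\alpha_0\cup\beta_0$, then $\alpha_0$ and $\beta_0$ are disjoint and meet the chain in $2N$ and $2N'$ points for some integers $N$ and $N'$. In this case, up to orientation,
\[
Y\cong M(a/N,-b/N')\qquad\text{for some }0\leq a\leq N,\quad 0\leq b\leq N'.
\]
\end{theorem}

The bound on $a$ and $b$ is what makes the link alternating, and it comes from a fixed point of an orientation-reversing homeomorphism of the circle. Example \ref{ex:all} shows that every biwheel occurs.

Greene and Levine also study \emph{antiwaves} \cite[Section 7]{GL}, which are the natural tool for an inductive approach to their question. In Section 5 we give a criterion for their existence that is valid in every genus.

\begin{theorem}\label{thm:antiwave}
A strong, 1-extendible Heegaard diagram with connected planar intersection graph and an odd number of intersection points contains an antiwave.
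\end{theorem}

Both theorems fall short of the full question, which is not settled here.

\section{Background}

\subsection{Strong diagrams}
Let $\HH=(S,\boldsymbol\alpha,\boldsymbol\beta)$ be a genus $g$ Heegaard diagram for a rational homology sphere $Y$, with oriented curves. Its \emph{intersection graph} $G(\HH)$ has a vertex for each attaching curve and an edge for each point of $\boldsymbol\alpha\cap\boldsymbol\beta$. A \emph{generator} is a perfect matching of $G(\HH)$. Each generator has a sign, given by the corresponding term in the expansion of $\det(\beta_k\cdot\alpha_l)=\pm|H_1(Y;\Z)|$. Thus $\HH$ is strong exactly when all generators have the same sign.

The diagram is \emph{1-extendible} if every intersection point belongs to a generator. In a strong, 1-extendible diagram, all intersections of a given pair of curves have the same sign. A \emph{region} is a component of $S\smallsetminus(\boldsymbol\alpha\cup\boldsymbol\beta)$. An \emph{antiwave} is an arc with interior in a region whose ends approach a single attaching curve from opposite sides.

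We will use the following result.

\begin{theorem}[{\cite[Theorem 1.6]{GL}}]\label{thm:genus2}
A 3-manifold with a strong Heegaard diagram of genus two is the branched double cover of an alternating link.
\end{theorem}

Such a link is non-split, since its branched double cover is a rational homology sphere.

\subsection{Seifert fibered spaces over $\RP^2$}
Let $W$ be the circle bundle with oriented total space over the twice-punctured projective plane, and let $P\subset W$ be a section. On each boundary torus, orient the curve $s\subset\partial P$ and the fiber $f$ so that $(s,f)$ is a positive basis. The \emph{slope} of $qs+pf$ is $p/q$. We write $M(r_1,r_2)$ for the Dehn filling of $W$ along slopes $r_1,r_2\in\Q$.

Changing the section changes the two slopes by integers whose sum is zero, and every such change occurs \cite{Orlik}. In particular, $r_1+r_2$ does not depend on the section.

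\section{Belted Two-Bridge Links}

The description of branched double covers in this section is due to Montesinos \cite{Montesinos}, and the alternating diagrams are those studied by Thistlethwaite \cite{Thistlethwaite}. We include proofs in order to fix the range of slopes.

Consider a round sphere centered on the projection plane, with four marked points NW, NE, SE, SW in that plane. We give curves on the marked sphere their usual slopes, and we let the slope of a rational tangle be that of the disk separating its strands. Our sign convention is that the tangle of slope $1$ is a single crossing with overstrand from NW to SE.

Let $L(r,r';c)$ be the union of the rational tangle of slope $r$ inside the sphere, the rational tangle of slope $r'$ outside it, and a curve $C$ of slope $c$ on the sphere. All three slopes are measured on the same sphere.

\begin{lemma}\label{lem:belt}
For $r,r'\in\Q$ we have $\Sigma(L(r,r';\infty))\cong M(r,-r')$, up to orientation.
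\end{lemma}

\begin{proof}
A collar $S^2\times I$ of the sphere meets the link in $C$ and four vertical arcs. Foliate the collar by circles parallel to $C$, which degenerate to intervals joining pairs of marked points. This foliation lifts to a circle bundle structure on the branched double cover of the collar.

The base of this bundle is a double cover of a rectangle with two mirror sides and one cone point of order two, the latter coming from $C$. So the base has Euler characteristic $-1$. It has two boundary circles, and is therefore a twice-punctured projective plane. Hence the cover of the collar is $W$, and its fibers cover curves of slope $\infty$.

Choose a section whose inner boundary covers the slope $0$. Its outer boundary covers some integer slope $n$. Reflection in the projection plane preserves the branch set in the collar and the foliation, and it negates slopes. A lift of the reflection therefore gives a second section, with boundary slopes $0$ and $-n$. Since these two sections agree on one boundary torus, $n=0$.

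The two boundary spheres of the collar are oppositely oriented. The two tangles therefore lift to fillings of slopes $r$ and $-r'$, up to a common sign.
\end{proof}

\begin{proposition}\label{prop:alt}
If $r,r'\in[0,1]\cap\Q$, then $M(r,-r')$ is the branched double cover of a non-split alternating link.
\end{proposition}

\begin{proof}
The map $x\mapsto x/(1-x)$ belongs to $PSL_2(\Z)$, so it is realized by an orientation-preserving homeomorphism of the marked sphere. It takes $\infty$ to $-1$ and $[0,1]$ to $[0,\infty]$. Thus $L(r,r';\infty)$ is equivalent to $L(u,u';-1)$ for some $u,u'\in[0,\infty]$.

A rational tangle with slope in $(0,\infty)$ has a connected alternating diagram in which the strands entering at NW and SE first pass over, and those entering at NE and SW first pass under. This also holds for the outer tangle, which is obtained from an inner tangle of the same slope by inversion in the sphere. In the tangles of slope $0$ and $\infty$, each strand joins one of NW, SE to one of NE, SW.

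The curve of slope $-1$ projects to a circle passing over the strands at NW and SE and under those at NE and SW. The resulting diagram of $L(u,u';-1)$ is connected and alternating, and Lemma \ref{lem:belt} applies. The link is non-split by Menasco's theorem that a connected alternating diagram presents a non-split link \cite{Menasco}. Mirroring the link if necessary gives the correct orientation.
\end{proof}

\section{Diagrams with a Closed Chain}

Throughout this section, $\HH$ is as in Theorem \ref{thm:main}.

\subsection{Shortening the chain}
The following move is a special case of the one used in \cite[Section 4]{GL}.

Suppose that some curve of the chain misses $\alpha_0\cup\beta_0$. By symmetry we may assume that it is $\alpha_k$, so its only intersection points are one with $\beta_{k-1}$ and one with $\beta_k$ (chain indices are read cyclically). Slide $\beta_k$ over $\beta_{k-1}$ along an arc of $\alpha_k$, and then cancel $\alpha_k$ against $\beta_{k-1}$.

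In the intersection graph, this deletes the vertex $\alpha_k$ and identifies its two neighbors. That operation induces a bijection on perfect matchings, so the new diagram is a strong diagram for $Y$. If $m>2$, the new diagram has a closed chain with two fewer curves. If $m=2$, it has genus two and Theorem \ref{thm:genus2} applies.

By induction on $m$, it remains to prove the second assertion of Theorem \ref{thm:main}; the first then follows from Proposition \ref{prop:alt}. So we assume from now on that
\begin{equation}\label{eq:spokes}
\alpha_0\cap\beta_k\neq\emptyset\quad\text{and}\quad\beta_0\cap\alpha_k\neq\emptyset\qquad\text{for }1\leq k\leq m.
\end{equation}

\subsection{Signs}

\begin{lemma}\label{lem:signs}
The curves can be oriented so that
\begin{enumerate}
\item each curve of the chain meets its two neighbors with opposite signs,
\item $\alpha_0$ crosses $\beta_1,\dots,\beta_m$ only from left to right, and
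\item $\beta_0$ crosses $\alpha_1,\dots,\alpha_m$ only from left to right.
\end{enumerate}
Moreover, $\alpha_0\cap\beta_0=\emptyset$.
\end{lemma}

\begin{proof}
Let $K=(\beta_k\cdot\alpha_l)_{1\leq k,l\leq m}$. We may orient the chain so that $K_{kk}=1$ for all $k$, $K_{k,k+1}=-1$ for $k<m$, and $K_{m1}=-\varepsilon$ with $\varepsilon=\pm1$. Let $J$ be the adjugate of $K$. If $\varepsilon=1$, then $\det K=0$ and all entries of $J$ equal $1$. If $\varepsilon=-1$, then $J_{lk}=1$ for $l\leq k$ and $J_{lk}=-1$ for $l>k$.

Let $p\in\alpha_0\cap\beta_k$ and $q\in\beta_0\cap\alpha_l$, with $k,l\geq1$. Deleting $\beta_k$ and $\alpha_l$ from the chain leaves at most two paths, each with an even number of vertices. Hence exactly one generator contains both $p$ and $q$. Its sign is
\[
-\operatorname{sgn}(p)\operatorname{sgn}(q)J_{lk},
\]
and these signs all agree because $\HH$ is strong.

By \eqref{eq:spokes}, we can choose one such $p$ for each $k\in\{1,2\}$ and one such $q$ for each $l\in\{1,2\}$. Multiplying the four resulting signs gives $J_{11}J_{12}J_{21}J_{22}=1$. Thus $\varepsilon=1$, which is (1). Since $J$ is then constant, all the points $p$ have the same sign, and so do all the points $q$. This gives (2) and (3), after reversing $\alpha_0$ or $\beta_0$ if necessary.

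Finally, the two perfect matchings of the chain have opposite signs, because $\det K=0$. A point of $\alpha_0\cap\beta_0$ would extend them to two generators of opposite signs.
\end{proof}

\subsection{The complement of the chain}
Let $R\subset S$ be a thin regular neighborhood of the chain, so that $\chi(R)=-2m$. Label the four quadrants at each crossing of the chain by pairs $(i,j)\in\{0,1\}^2$. Here $i$ records the side of the $\alpha$-curve and $j$ the side of the $\beta$-curve, with $0$ meaning left.

Each curve of the chain is divided into two arcs by its neighbors. By Lemma \ref{lem:signs}(1), each such arc of $\beta_k$ has the same label $i$ at both ends, and each arc of $\alpha_k$ has the same label $j$ at both ends. Labels are therefore constant along $\partial R$. So $\partial R$ consists of four circles $z_{ij}$, each running once around the chain.

By Lemma \ref{lem:signs}(2) and (3), every arc of $\alpha_0\cap R$ runs from $z_{i0}$ to $z_{i1}$ for some $i$, and every arc of $\beta_0\cap R$ runs from $z_{0j}$ to $z_{1j}$ for some $j$. In particular, each of $\alpha_0$ and $\beta_0$ crosses any given $z_{ij}$ in one direction only.

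Let $Q$ be the closure of $S\smallsetminus R$. Since $S$ has genus $m+1$, we have $\chi(Q)=0$.

\begin{lemma}\label{lem:annuli}
$Q$ is the union of an annulus $Q_1$ bounded by $z_{11}\cup z_{00}$ and an annulus $Q_2$ bounded by $z_{01}\cup z_{10}$. The curves $\alpha_0$ and $\beta_0$ meet each annulus in spanning arcs.
\end{lemma}

\begin{proof}
Suppose first that some component of $Q$ has a single boundary circle. By symmetry we may take this circle to be $z_{00}$. It is separating, and $\alpha_0$ and $\beta_0$ each cross it in one direction only, so they miss it.

It follows that all arcs of $\alpha_0\cap R$ join $z_{10}$ to $z_{11}$, and all arcs of $\beta_0\cap R$ join $z_{01}$ to $z_{11}$. The same is then true of their arcs in $Q$. So $z_{11}$, $z_{10}$ and $z_{01}$ bound a single component $Q'$ of $Q$. We have $\chi(Q')\leq-1$, while the other component has Euler characteristic at most $1$. Since $\chi(Q)=0$, the surface $Q'$ is a pair of pants.

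By \eqref{eq:spokes} and $m\geq2$, there are four points on $z_{11}$ that belong alternately to $\alpha_0$ and $\beta_0$. The two corresponding arcs of $\alpha_0\cap Q'$ end on $z_{10}$. They cut off a disk from $Q'$ that misses $z_{01}$ and contains one of the two points of $\beta_0$. The arc of $\beta_0\cap Q'$ from that point to $z_{01}$ must then cross $\alpha_0$. This contradicts Lemma \ref{lem:signs}.

Thus every component of $Q$ has at least two boundary circles. Since $\chi(Q)=0$, it follows that $Q$ consists of two annuli.

If one annulus were bounded by $z_{00}\cup z_{01}$, then $\beta_0$ could leave it but never enter it. So $\beta_0$ would miss both circles, and hence would miss $R$, contrary to \eqref{eq:spokes}. The same argument with $\alpha_0$ excludes $z_{00}\cup z_{10}$. This leaves the stated pairing. Each of $\alpha_0$ and $\beta_0$ can enter $Q_1$ or $Q_2$ only through one boundary circle and leave only through the other, so its arcs are spanning.
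\end{proof}

The curve $\alpha_0$ passes alternately through $Q_1$ and $Q_2$, say $N$ times through each, so it meets the chain in $2N$ points. Define $N'$ in the same way for $\beta_0$.

\subsection{The Seifert fibration}
Let $W_R$ be obtained from $R\times[0,1]$ by attaching 2-handles along $\alpha_k\times\{0\}$ and $\beta_k\times\{1\}$ for $1\leq k\leq m$.

Compressing $R$ along $\alpha_1,\dots,\alpha_m$ gives two annuli $A_0$ and $A_1$. The annulus $A_i$ is a cyclic union of disks and of strips around the $\beta$-arcs labeled $i$, and $\partial A_i=z_{i0}\cup z_{i1}$. Similarly, compressing $R$ along $\beta_1,\dots,\beta_m$ gives annuli $B_0$ and $B_1$ with $\partial B_j=z_{0j}\cup z_{1j}$. So $\partial W_R$ is the union of eight annuli: the $A_i$, the $B_j$, and the $z_{ij}\times[0,1]$.

\begin{lemma}\label{lem:octagon}
There is a homeomorphism $W_R\cong O\times\R/\Z$, where $O$ is an octagon, that takes these eight annuli to the products of the sides of $O$ with $\R/\Z$. If $t$ denotes the second coordinate, we may arrange that $t$ is constant on each arc of $\alpha_0\cap A_i$ and of $\beta_0\cap B_j$.
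\end{lemma}

\begin{proof}
Around each crossing of the chain there is a square in $R$ with one corner on each $z_{ij}$. Its product with $[0,1]$ is a cube. This cube contains a saddle-shaped disk whose boundary consists of the four vertical edges, the two bottom edges parallel to the $\alpha$-curve, and the two top edges parallel to the $\beta$-curve. The disk is properly embedded in $W_R$, and its boundary crosses each of the eight annuli in one spanning arc.

Cutting $W_R$ along these $2m$ disks leaves one piece for each curve of the chain. That piece is the corresponding 2-handle with balls attached along disks, so it is a ball. The balls are joined cyclically. Hence $W_R$ is a solid torus, and the saddles are meridian disks.

The arcs of $\alpha_0\cap A_i$ and $\beta_0\cap B_j$ are disjoint spanning arcs that miss the saddles. They can therefore be included in a foliation of $\partial W_R$ by meridians, each crossing every one of the eight annuli in a spanning arc. Extend this foliation over the solid torus by meridian disks.
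\end{proof}

The coordinate $t$ parametrizes all four circles $z_{ij}$. Give these circles the boundary orientation from $R$. The two boundary circles of $A_i$ run in opposite directions with respect to $t$, and so do those of $B_j$. Hence $z_{00}$ and $z_{11}$ run in the same direction, as do $z_{01}$ and $z_{10}$. Since $S$ is oriented, we obtain the following fact:
\begin{equation}\label{eq:reverse}
\text{any product structure on $Q_1$ or $Q_2$ reverses the direction of $t$.}
\end{equation}

The fibration of $W_R$ by circles extends over $Q\times[0,1]$. The base of the resulting circle bundle is $O$ with two bands attached, so it has Euler characteristic $-1$. The boundary of the bundle consists of the two tori
\[
T_\alpha=A_0\cup Q_1\cup A_1\cup Q_2\qquad\text{and}\qquad T_\beta=B_0\cup Q_1\cup B_1\cup Q_2.
\]
The base is therefore a twice-punctured projective plane, and $W_R\cup(Q\times[0,1])\cong W$.

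The manifold $Y$ is obtained by filling $T_\alpha$ along $\alpha_0$ and $T_\beta$ along $\beta_0$. These two curves meet the fiber coherently, in $N$ and $N'$ points respectively.

\subsection{The slopes}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to find a section of $W$ for which the filling slopes are as claimed.

Thicken $\alpha_0$ and $\beta_0$ to disjoint annuli in $S$, each foliated by parallel copies of its core and carrying a transverse measure of total mass one. We may assume that $t$ is constant on each leaf in $A_i$, respectively $B_j$. By Lemma \ref{lem:annuli}, the leaves in $Q_1$ and $Q_2$ extend to foliations of these annuli by spanning arcs.

The foliation of $Q_2$ defines a homeomorphism $z_{01}\to z_{10}$. In the coordinate $t$, this is an orientation-reversing homeomorphism of $\R/\Z$, by \eqref{eq:reverse}. It therefore has a fixed point $t_0$. Let $\ell_2\subset Q_2$ be the leaf with both ends at $t=t_0$.

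In $Q_1$, choose a spanning arc $\ell_1$ with both ends at $t=t_0$ that crosses the leaves monotonically and makes less than one full turn across them. Let $a$ and $b$ be its total transverse measures with respect to $\alpha_0$ and $\beta_0$. A full turn has measures $N$ and $N'$, so
\[
0\leq a\leq N\qquad\text{and}\qquad 0\leq b\leq N'.
\]

The surface
\[
P=(O\times\{t_0\})\cup\big((\ell_1\cup\ell_2)\times[0,1]\big)
\]
is a section of $W$. Its boundary curve on $T_\alpha$ consists of $\ell_1$, $\ell_2$ and two arcs on which $t=t_0$. The last three of these arcs have transverse measure zero. All strands of $\alpha_0$ cross $Q_1$ in the same direction, so the algebraic intersection number of this boundary curve with $\alpha_0$ is $\pm a$. Similarly, the boundary curve of $P$ on $T_\beta$ has intersection number $\pm b$ with $\beta_0$.

With respect to $P$, the filling slopes are therefore $\sigma a/N$ and $\sigma' b/N'$. The signs $\sigma,\sigma'\in\{\pm1\}$ depend only on the direction in which $\ell_1$ turns.

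To compare these signs, add one further full turn to $\ell_1$ in the same direction. This gives another section, for which the slopes are $\sigma(a/N+1)$ and $\sigma'(b/N'+1)$. The sum of the two slopes does not depend on the section, so $\sigma'=-\sigma$.

Hence $Y\cong M(a/N,-b/N')$ up to orientation. By Proposition \ref{prop:alt}, $Y$ is the branched double cover of a non-split alternating link.
\end{proof}

\begin{corollary}
No strong Heegaard diagram has as its intersection graph the cube with no multiple edges.
\end{corollary}

\begin{proof}
Take $\alpha_0$ and $\beta_0$ to be antipodal vertices. The other six curves form a closed chain satisfying \eqref{eq:spokes}, and $\alpha_0$ meets the chain in three points. Theorem \ref{thm:main} says that this number is even.
\end{proof}

The cube is planar, hence Pfaffian, and it has nine perfect matchings. So this is a topological obstruction, and it arises at the first value of $|H_1|$ beyond the range of \cite[Theorem 1.5]{GL}.

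\begin{example}\label{ex:all}
Let $m\geq2$, and start with an abstract neighborhood $R$ of a closed chain satisfying Lemma \ref{lem:signs}(1). Draw one short transverse arc across each of the two arcs of every chain curve. Choose $t$ so that the arcs crossing the $\beta$-curves lie at the points of $\frac1m\Z$, and those crossing the $\alpha$-curves lie at the points of $\frac1{2m}+\frac1m\Z$.

Glue $z_{11}$ to $z_{00}$ by $t\mapsto-t$, and glue $z_{01}$ to $z_{10}$ by $t\mapsto\frac1m-t$. The result is a closed oriented surface of genus $m+1$. The two families of short arcs have first return maps $t\mapsto t\pm\frac1m$, so they close up to two disjoint simple closed curves $\alpha_0$ and $\beta_0$.

By the computation in Lemma \ref{lem:signs}, there are $4m^2$ generators, all of the same sign. The intersection matrix is therefore nonsingular, and we obtain a strong Heegaard diagram. For $m\geq3$ its intersection graph is the biwheel on $2m+2$ vertices with every spoke doubled. The proof above, with $t_0=\frac1{2m}$, shows that it presents $M(1/m,-1/m)$ up to orientation.
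\end{example}

\section{Antiwaves in Planar Diagrams}

The proof of Theorem \ref{thm:antiwave} is an integration with respect to Euler characteristic, in the sense of Viro \cite{Viro}. We first exclude waves; compare \cite[Section 7]{GL}.

\begin{lemma}\label{lem:wave}
In a strong, 1-extendible diagram, no region has two distinct boundary edges on the same side of one attaching curve.
\end{lemma}

\begin{proof}
Suppose that the curve is $\beta_k$, and join the two edges by an arc in the region. Surgery along this arc turns $\beta_k$ into two curves $\beta'$ and $\beta''$ that are disjoint from $\boldsymbol\beta$. They divide the intersection points of $\beta_k$ between them, and each receives at least one.

Since $[\beta_k]=[\beta']+[\beta'']$, one of the two curves is homologically independent of the other $\beta$-curves. Replacing $\beta_k$ by that curve gives another Heegaard diagram for $Y$. By 1-extendibility, it has strictly fewer than $|H_1(Y;\Z)|$ generators, which is impossible.
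\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:antiwave}]
Let $\HH$ be strong and 1-extendible of genus $g$, with connected planar intersection graph $G$. Let $E$ be the number of intersection points and $F$ the number of regions. We assume that there is no antiwave and show that $E$ is even.

First, every region is a disk. Indeed, the attaching curves span $H_1(S;\Q)$, so any simple closed curve in a region is separating. Since $G$ is connected, one side of that curve contains no attaching curve, and so it has genus zero. It follows that $F=E+2-2g$. There are no bigons, because the two corners of a bigon have opposite signs.

The oriented boundary of a region $f$ determines a closed walk in $G$. Its edges are the corners of $f$, and its vertices are the curves carrying the sides of $f$. By Lemma \ref{lem:wave} and the absence of antiwaves, this walk is a simple cycle.

Fix an embedding $G\subset S^2$. Let $D_f\subset S^2$ be the open disk to the left of the cycle of $f$, and let $n(x)$ be the number of disks $D_f$ containing $x\in S^2$. We compute $n$ on each cell of the embedding.

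Each edge of $G$ is traversed by four cycles, one for each quadrant at the corresponding intersection point. Two of them traverse it in each direction. Hence $n$ takes a single value $d$ on all faces of $G$, and the value $d-2$ on all open edges.

A vertex $v$ of degree $k$ lies on $2k$ cycles. These come in $k$ pairs, given by the two sides of each of the $k$ arcs of the corresponding attaching curve. The two cycles of a pair use the same two edges at $v$ in opposite directions, so their disks occupy complementary sectors at $v$. A point of a face near $v$ thus lies in exactly $k$ of these $2k$ disks, while $v$ lies in none of them. Therefore $n(v)=d-k$.

Each $D_f$ is a union of open cells, and its compactly supported Euler characteristic is $1$. Let $F_G$ be the number of faces of $G$. Summing over all regions gives
\[
F=d\,F_G-(d-2)E+\sum_v(d-\deg v)=d\,\chi(S^2)=2d.
\]
Thus $E=2d+2g-2$ is even.
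\end{proof}

The parity hypothesis is not a necessary condition. The diagrams of Example \ref{ex:all} have an even number of intersection points, and the fixed points of the two gluing reflections lie on strands of $\alpha_0$ or $\beta_0$. A region adjacent to such a strand meets a curve of the chain twice, and so by Lemma \ref{lem:wave} it contains an antiwave.

\begin{question}
Can the parity hypothesis be removed from Theorem \ref{thm:antiwave}?
\end{question}

\begin{question}
Does the first assertion of Theorem \ref{thm:main} hold if consecutive curves of the chain are allowed to meet more than once?
\end{question}

\begin{thebibliography}{99}

\bibitem{Greene} J. E. Greene, \emph{A spanning tree model for the Heegaard Floer homology of a branched double-cover}, J. Topol. \textbf{6} (2013), 525--567.

\bibitem{GL} J. E. Greene and A. S. Levine, \emph{Strong Heegaard diagrams and strong L-spaces}, Algebr. Geom. Topol. \textbf{16} (2016), 3167--3208; arXiv:1411.6329.

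\bibitem{LL} A. S. Levine and S. Lewallen, \emph{Strong L-spaces and left-orderability}, Math. Res. Lett. \textbf{19} (2012), 1237--1244.

\bibitem{McCuaig} W. McCuaig, \emph{Brace generation}, J. Graph Theory \textbf{38} (2001), 124--169.

\bibitem{Menasco} W. Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984), 37--44.

\bibitem{Montesinos} J. M. Montesinos, \emph{Variedades de Seifert que son recubridores c\'iclicos ramificados de dos hojas}, Bol. Soc. Mat. Mexicana (2) \textbf{18} (1973), 1--32.

\bibitem{Orlik} P. Orlik, \emph{Seifert Manifolds}, Lecture Notes in Math. 291, Springer, 1972.

\bibitem{Thistlethwaite} M. B. Thistlethwaite, \emph{On the algebraic part of an alternating link}, Pacific J. Math. \textbf{151} (1991), 317--333.

\bibitem{Usui} T. Usui, \emph{Heegaard Floer homology, L-spaces and smoothing order on links II}, arXiv:1202.3333.

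\bibitem{Viro} O. Ya. Viro, \emph{Some integral calculus based on Euler characteristic}, in Topology and Geometry: Rohlin Seminar, Lecture Notes in Math. 1346, Springer, 1988, 127--138.

\end{thebibliography}

\end{document}
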